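# Blowing down Artin stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arena, Di Lorenzo, Inchiostro, Mathur, Obinna and Pernice proved that a weighted projective bundle with normal bundle $\mathcal O(-1)$ can be blown down, for smooth, separated, tame Deligne–Mumford stacks over an algebraically closed field. We prove this for Artin stacks with affine stabilizers over any excellent ring, without smoothness, separatedness or tameness. More generally, we extend Artin's contraction criterion from algebraic spaces to such stacks, and give a necessary and sufficient condition for a divisor to be the exceptional divisor of a weighted blow-up. For Artin stacks a new obstruction in $R^2\pi_*$ appears, and we show that it can be nonzero.

## 1. Introduction

### Previous results

Let $E\subset X$ be an effective Cartier divisor with ideal $L=\mathcal O_X(-E)$, and let $\pi:E\to Y$ be proper. When can $E$ be contracted along $\pi$?

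After work of Castelnuovo, Kodaira, Grauert and Moishezon, Artin [Ar, §6] gave a general answer for algebraic spaces. In particular, it suffices that $L|_E$ is $\pi$-ample and $R^1\pi_*(L^n|_E)=0$ for $n\ge1$.

For stacks, the best existence theorem I know is [ADIMOP, Thm. 1.1]. There $X$ and $Y$ are smooth, separated, tame Deligne–Mumford stacks over an algebraically closed field, $\pi$ is a weighted projective bundle with positive-dimensional fibres, and $L$ is fibrewise $\mathcal O(1)$. The conclusion is that $X$ is a weighted blow-up of a stack $Z$ of the same kind, and that $Z$ is a pushout. The proof uses coarse spaces, purity, and the structure theory of smooth tame stacks.

Contractions of certain rational curves on Deligne–Mumford surfaces appear in [DI1, §6]. The later results of [DI2, App. A] and [GK] concern a different problem: recognizing a *given* morphism as an (extended) weighted blow-up.

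### Conventions

Fix an excellent ring $\Lambda$, for example any field or $\mathbb Z$. An algebraic stack is **admissible** if it is locally of finite type over $\Lambda$, has quasi-compact separated diagonal, and has affine stabilizers. It need not be separated, reduced or quasi-compact. We write $nE$ for the closed substack with ideal $L^n$.

Following [QR], a *Rees algebra* on $Z$ is a chain of ideals $\mathcal O_Z=I_0\supset I_1\supset\cdots$ such that $I_aI_b\subset I_{a+b}$ and $\bigoplus I_n$ is of finite type. Its *weighted blow-up* is the stack-theoretic $\mathcal Proj\bigoplus I_n$. The *centre* is $V(I_1)$, and the *exceptional divisor* has ideal $\mathcal O(1)$. We write $\mathcal P(d_1,\dots,d_r)=[(\mathbb A^r\smallsetminus0)/\mathbb G_m]$ for the weighted projective stack with positive weights $d_i$.

Let $f:W\to T$ be a morphism and $L$ a line bundle on $W$. An affine scheme $V$, smooth over $T$, is **small** if there is a finite $V$-morphism $W_V\to\mathcal P(d_1,\dots,d_r)_V$ pulling $\mathcal O(1)$ back to $L$. We call $L$ a **polarization** for $f$ if the small schemes cover $T$.

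For representable $f$, this says that $f$ is proper and $L$ is $f$-ample. On any weighted blow-up, $\mathcal O(1)$ is a polarization. A smooth affine $T$-scheme that maps to a small one is small. Hence, if $L$ is a polarization and $T$ is Deligne–Mumford, then $T$ has an étale cover by small schemes.

### New results

**Theorem 1.** *Let $X,Y$ be admissible, $E\subset X$ an effective Cartier divisor, and $\pi:E\to Y$ a morphism. Suppose that, smooth-locally on $Y$, the pair $(E,L|_E)$ is isomorphic to $(\mathcal P(a_1,\dots,a_r)_Y,\mathcal O(1))$ with $r\ge1$. Then there are an admissible stack $Z$, a closed immersion $Y\to Z$, and a morphism $p:X\to Z$ extending $\pi$, with the following properties.*

1. *The morphism $p$ is a weighted blow-up with centre $Y$ and exceptional divisor $E$. Smooth-locally near $Y$, its Rees algebra is $I_n=(f_1^{e_1}\cdots f_r^{e_r}:\sum a_ie_i\ge n)$ for a regular sequence $f_1,\dots,f_r$.*
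2. *$Z$ is the pushout $X\sqcup_EY$ among all algebraic stacks with quasi-separated diagonal.*
3. *If $X$ and $Y$ both have one of the following properties, so does $Z$: smooth, separated or proper over $\Lambda$; regular; Deligne–Mumford; having linearly reductive stabilizers.*

This contains [ADIMOP, Thm. 1.1]. It also allows singularities, positive-dimensional or wild stabilizers, mixed characteristic, weights divisible by the characteristic, and $r=1$. We deduce it from a criterion in which $\pi$ need not even be flat.

**Theorem 2.** *Let $X,Y$ be admissible, $E\subset X$ an effective Cartier divisor, $m\geq 1$, and $\pi:mE\to Y$ a morphism. Assume:*

- **(H0)** *$L|_E$ is a polarization for $E\to Y$;*
- **(H1)** *$R^1\pi_*(L^n|_E)=0$ for all $n\ge m$;*
- **(H2)** *either $R^2\pi_*(L^n|_E)=0$ for all $n\ge m$, or $Y$ is Deligne–Mumford.*

*Then the pushout $Z=X\sqcup_{mE}Y$ exists among algebraic stacks with quasi-separated diagonal, and it is admissible. The map $Y\to Z$ is a closed immersion, and $p:X\to Z$ is a weighted blow-up with centre $Y$ and exceptional divisor $E$.*

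*If $X$ and $Y$ are separated (resp. proper) over $\Lambda$, so is $Z$. If $\pi_*\mathcal O_{mE}=\mathcal O_Y$, then $p_*\mathcal O_X=\mathcal O_Z$.*

The introduction of [ADIMOP] asks when an algebraic stack is a weighted blow-up. Theorem 2 gives a necessary and sufficient condition.

**Theorem 3.** *Let $X,Y$ be admissible with $Y$ quasi-compact. Let $E\subset X$ be an effective Cartier divisor and $\pi:E\to Y$ a morphism. The following are equivalent.*

- *(a) There are a closed immersion $Y\to Z$ into an admissible stack and a weighted blow-up $X\to Z$ extending $\pi$, whose exceptional divisor is $E$ and whose centre has the same support as $Y$.*
- *(b) $L|_E$ is a polarization for $\pi$, and for every $m$ the map $\pi$ extends to $mE\to Y_m$ for some admissible nilpotent thickening $Y\subset Y_m$.*

*In (b) it suffices to test a single $m$ such that $R^i\pi_*(L^n|_E)=0$ for $i=1,2$ and all $n\ge m$.*

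Section 7 shows that (H2) cannot be omitted, even when $X$, $E$ and $Y$ are smooth over $\mathbb C$. So Artin's criterion, copied verbatim, is false for Artin stacks. That section also constructs Mori-type contractions, small contractions and standard flips.

### Method

We use neither coarse spaces nor Artin's contraction theorem. We lift smooth charts of $Y$ to smooth charts of $X$ that are proper over affine schemes. We contract these charts by taking global functions, and glue using the pushout property.

The sequence "deform, apply Tannaka duality, approximate" comes from [AHR] and is also used in [ADIMOP]. The pushout formulation and the use of maps to a model weighted blow-up are taken from [ADIMOP]. The idea of carrying a partial free resolution through an approximation goes back to Conrad and de Jong [CdJ].

## 2. Tools

**(T1) Deformations.** Let $W\subset W'$ be a square-zero thickening with ideal $K$. The obstruction to extending a smooth representable morphism $f:P\to W$ to one over $W'$ lies in $H^2(P,\Omega_f^\vee\otimes f^*K)$ [O2, Thm. 1.4].

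If $H\to W'$ is smooth and representable and $s$ is a section over $W$, the local extensions of $s$ form a torsor. So the obstruction to extending $s$ lies in $H^1(W,s^*\Omega^\vee_{H/W'}\otimes K)$.

**(T2) Algebraization.** Let $Q$ be an excellent ring, $J$ an ideal, and $\widehat Q$ the $J$-adic completion. Then $\widehat Q$ is excellent [KS, Main Thm. 2]. Let $P$ be a proper stack over $\widehat Q$, and put $P^{[k]}=P\otimes\widehat Q/J^k\widehat Q$. Then
$$\operatorname{Coh}(P)\simeq\varprojlim\operatorname{Coh}(P^{[k]}),\qquad \operatorname{Hom}(P,T)\simeq\varprojlim\operatorname{Hom}(P^{[k]},T)$$
for every noetherian algebraic stack $T$ with affine stabilizers. The first equivalence is [O1, Thm. 1.4]. The second follows from it by [HR, Thm. 1.1].

**(T3) Approximation.** With $Q,J$ as above, let $\Phi$ be a set-valued functor on $Q$-algebras that commutes with filtered colimits. If $\Phi(\widehat Q)\ne\emptyset$, there is an étale $Q$-algebra $Q'$ with $Q'/JQ'=Q/J$ and $\Phi(Q')\neq\emptyset$.

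Indeed, $Q\to\widehat Q$ is regular. By Popescu's theorem [SP, 07GC], some smooth $Q$-algebra $Q_1$ mapping to $\widehat Q$ has $\Phi(Q_1)\neq\emptyset$. By [SP, 07M7], the map $Q_1\to Q/J$ lifts to some $Q'$ as stated.

We apply (T3) to functors of finitely presented data. These commute with filtered colimits by the usual limit theorems [R, App. B].

**(T4) Serre's theorems.** Let $A$ be noetherian, and let $W\to\mathcal P(d_1,\dots,d_r)_A$ be finite, given by sections $x_i\in H^0(W,L^{d_i})$. Then:

- $\Gamma=\bigoplus_{n\ge0}H^0(W,L^n)$ is finite over $A[x_1,\dots,x_r]$;
- $W=\mathcal Proj\,\Gamma=\bigcup_i[\operatorname{Spec}\Gamma[1/x_i]/\mathbb G_m]$;
- $H^i(W,L^n)=0$ for $i>0$ and $n\gg0$.

These follow from the graded Čech complex, as for projective space. For $W=\mathcal P(d_1,\dots,d_r)_A$ itself, $\Gamma=A[x_1,\dots,x_r]$ and the vanishing holds for all $n\ge0$. In general we may replace the $x_i$ by powers, and so make all $d_i$ as large as we like.

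Suppose in addition that $L$ is the ideal of a Cartier divisor $E\subset W$. The exact sequences $H^1(L^{n+1})\to H^1(L^n)\to H^1(L^n|_E)$ and descending induction give
$$H^1(E,L^n|_E)=0\ \text{ for all } n\ge m\quad\Longrightarrow\quad H^1(W,L^n)=0\ \text{ for all }n\ge m. \tag{2.1}$$

## 3. Properties of contractions

Fix $m\ge1$. A **datum** $(X,Y)$ consists of $X,E,Y$ and $\pi:mE\to Y$ as in Theorem 2, satisfying (H0) and (H1).

A **smooth morphism of data** $(X',Y')\to(X,Y)$ consists of smooth representable maps $X'\to X$ and $Y'\to Y$ with $E'=E\times_XX'$, together with an identification $mE'=mE\times_YY'$ over $mE$ and $Y'$. Conditions (H0) and (H1) are inherited under such base changes. We write $L$ also for its pullbacks.

A **contraction** of $(X,Y)$ is a 2-commutative square
$$\begin{array}{ccc} mE&\longrightarrow&X\\ {\scriptstyle\pi}\downarrow&&\downarrow{\scriptstyle p}\\ Y&\overset{j}{\longrightarrow}&Z\end{array}$$
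of algebraic stacks locally of finite type over $\Lambda$ such that:

- $L$ is a polarization for $p$;
- $j$ is a closed immersion, and $\mathcal O_Z\to p_*\mathcal O_X$ maps its ideal $J$ isomorphically onto $p_*L^m$.

These conditions are smooth-local on $Z$. The second implies
$$\mathcal O_Z=p_*\mathcal O_X\times_{p_*\mathcal O_{mE}}j_*\mathcal O_Y. \tag{3.1}$$
Put $I_0=\mathcal O_Z$. For $n\ge1$, put $I_n=p_*L^{\max(n,m)}$, viewed as an ideal contained in $J$.

**Lemma 3.1.** *For any contraction the following hold.*

1. *$I_\bullet$ is a Rees algebra, and $p$ is its weighted blow-up, with centre $Y$ and exceptional divisor $E$. In particular, $p^{-1}(Y)=E$ as sets and $X\smallsetminus E\cong Z\smallsetminus Y$.*
2. *Locally on $Z$, the filtrations $(I_n)$ and $(J^k)$ are cofinal.*
3. *$I_n/I_{n+1}=j_*\pi_*(L^n|_E)$ for $n\ge m$.*

*Proof.* We may assume that $Z=\operatorname{Spec}R$ is small, with sections $x_i$ of degrees $d_i\ge m$. The map of graded $R[x]$-algebras
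$$\bigoplus I_n\longrightarrow\Gamma=\bigoplus H^0(X,L^n)$$
is bijective in degrees $\ge m$. By (T4), $\bigoplus I_n$ is therefore finite over $R[x]$. The map becomes bijective after inverting any $x_i$, so $X=\mathcal Proj\bigoplus I_n$.

The inclusions $I_{n+1}\subset I_n$ induce $L\subset\mathcal O_X$, so the exceptional divisor is $E$. The elements $x_i\in I_{d_i}\subset J$ have no common zero on $X\smallsetminus E$, so $p^{-1}(Y)=E$ as sets. This proves (1).

We have $J^k\subset I_k$. If $I_\bullet$ is generated in degrees $\le d$, then $I_{kd}\subset J^k$. This proves (2). Part (3) follows from (2.1). ∎

**Proposition 3.2.** *Every contraction is a pushout. That is, for every algebraic stack $T$ with quasi-separated diagonal, the functor*
$$\Psi:\operatorname{Hom}(Z,T)\to\operatorname{Hom}(X,T)\times_{\operatorname{Hom}(mE,T)}\operatorname{Hom}(Y,T)$$
*is an equivalence.*

*Proof.* Both sides satisfy smooth descent on $Z$. So we may assume that $Z=\operatorname{Spec}R$ is small, and work étale-locally on $Z$. If $T$ is an affine scheme, the claim is (3.1).

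*Step 1: $\Psi$ is locally essentially surjective.* Take $f:X\to T$, $g:Y\to T$ and an isomorphism $f|_{mE}\cong g\pi$. Over $Z\smallsetminus Y$ there is nothing to prove, so fix $y\in Y$.

Choose a smooth map $T'\to T$ from an affine scheme whose image contains $g(y)$. Then $g$ lifts to $T'$ on an étale neighbourhood of $y$ in $Y$. After shrinking, this neighbourhood extends to one in $Z$ [EGA IV, 18.1.1]. So we may assume that $g$ lifts to $g':Y\to T'$.

The morphism $H=X\times_TT'\to X$ is smooth, representable and quasi-separated. The lift $g'$ gives a section $s$ over $mE$. Replace $H$ by a quasi-compact open substack containing the image of $s$. Then $H$ is noetherian with affine stabilizers.

We have $s^*\Omega_{H/X}^\vee=\pi^*N$ for the vector bundle $N=g'^*\Omega^\vee_{T'/T}$ on the affine scheme $Y$. For $n\ge m$, the obstruction to extending the section from $nE$ to $(n+1)E$ lies in
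$$H^1(E,L^n|_E\otimes\pi^*N)=H^1(E,L^n|_E)\otimes N=0 .$$
So $s$ extends compatibly to all $nE$.

The ideals $L$ and $J\mathcal O_X$ have the same radical. Hence (T2) gives an $X$-morphism $X_{\widehat R}\to H$ extending $s$, where $\widehat R$ is the $J$-adic completion. Apply (T3) to the functor sending an $R$-algebra $R'$ to the set of $X$-morphisms $X_{R'}\to H$ that agree with $s$ on $(mE)_{R'}$. After replacing $Z$ by an étale neighbourhood of $Y$, the section $s$ extends to $X$.

Thus $f$ lifts to $f':X\to T'$ with $f'|_{mE}=g'\pi$, compatibly with the given isomorphism. By the affine case, $(f',g')$ comes from a map $Z\to T'$. Its composite with $T'\to T$ induces the given object.

*Step 2: $\Psi$ is faithful and locally full.* Let $S$ be an algebraic space over $Z$, with sections over $X$ and $Y$ that agree on $mE$. By Step 1 for $T=S$, these are induced by a map $Z'\to S$ for some affine étale cover $Z'\to Z$. This is a map over $Z$, by the affine case with $T=Z$. So compatible sections of $S$ over $X$ and $Y$ come locally from sections over $Z$.

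Given $h_1,h_2:Z\to T$, apply this to $S=\operatorname{Isom}(h_1,h_2)$. It shows that $\Psi$ is locally full.

Next suppose that two sections of $\operatorname{Isom}(h_1,h_2)$ agree over $X$ and $Y$, and take $S$ to be their equalizer. Then $S\to Z$ is a monomorphism with local sections, so the two sections are equal. Thus $\Psi$ is faithful.

A morphism of stacks that is faithful, locally full and locally essentially surjective is an equivalence. ∎

**Lemma 3.3.** *Let $(X',Y')\to(X,Y)$ be a smooth morphism of data, with contractions $Z'$ and $Z$ that are algebraic spaces. Then the induced map $h:Z'\to Z$ is smooth, $Y'=Y\times_ZZ'$, and $X'=X\times_ZZ'$.*

*Proof.* The map $h$ exists by Proposition 3.2. On $Z'\smallsetminus Y'$ it is the smooth map $X'\smallsetminus E'\to X\smallsetminus E$.

Working étale-locally, let $Z=\operatorname{Spec}R$ and $Z'=\operatorname{Spec}R'$, and put $A=R/J$ and $A'=R'/J'$. Lemma 3.1(3) and flat base change along $A\to A'$ give
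$$(I_n/I_{n+1})\otimes_AA'\xrightarrow{\ \sim\ }I'_n/I'_{n+1}\qquad(n\ge m). \tag{3.2}$$
Hence $I'_n=I_nR'+I'_N$ for all $N\ge n\ge m$. By Lemma 3.1(2) and Krull's intersection theorem, $I_n'=I_nR'$ at every point of $Y'$. Off $Y'$, both are the unit ideal. So $I'_n=I_nR'$ for all $n$. In particular, $Y'=Y\times_ZZ'$.

The map $R/I_m\to R'/I_mR'$ is the flat map $A\to A'$. By (3.2) and the flatness criterion for square-zero ideals, $R/I_n\to R'/I_nR'$ is flat for all $n\geq m$, by induction. By Lemma 3.1(2) and the local criterion of flatness [M, Thm. 22.3], $h$ is flat along $Y'$.

The fibres of $h$ over $Y$ are those of $Y'\to Y$, so $h$ is smooth. Finally, $I'_n=I_n\otimes_RR'$, so $X'=X\times_ZZ'$ by Lemma 3.1(1). ∎

**Lemma 3.4.** *Let $Z\to S$ be a morphism of algebraic stacks that is locally of finite type and has separated diagonal. Let $W\to Z$ be proper and surjective. If $W\to S$ is separated (resp. proper), so is $Z\to S$.*

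*Proof.* The composite $W\to W\times_SW\to Z\times_SZ$ is proper. Since $W\to Z$ is surjective, $\Delta_{Z/S}$ is universally closed and quasi-compact. It is also separated and locally of finite type, hence proper. If $W\to S$ is proper, then $Z\to S$ is universally closed and quasi-compact for the same reason. ∎

## 4. Charts

The next proposition is the main step.

**Proposition 4.1.** *Let $(X,Y)$ be a datum, and let $V=\operatorname{Spec}A\to Y$ be small for $(E\to Y,L|_E)$. Assume that $V\to Y$ is étale, or that $R^2\pi_*(L^n|_E)=0$ for $n\ge m$.*

*Then there is a smooth morphism of data $(P,V)\to(X,Y)$ such that $(P,V)$ has a contraction which is an affine scheme. If $V\to Y$ is étale, $P\to X$ can be taken étale.*

*Proof.* **Step 1: a formal chart.** For $n\le m$, put $P_n=nE\times_YV$. We extend these to smooth representable maps $P_n\to nE$ for all $n$, with $P_n=P_{n+1}\times_{(n+1)E}nE$.

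By (T1), the obstruction at stage $n\ge m$ lies in
$$H^2(P_1,L^n|_{P_1})\otimes_A\Omega_{V/Y}^\vee .$$
This group is zero under either hypothesis. By flatness, we have exact sequences
$$0\to L^{n+k}|_{P_1}\to L^k|_{P_{n+1}}\to L^k|_{P_n}\to0 .$$
By (H1), sections of $L^k$ therefore lift from $P_n$ to $P_{n+1}$ whenever $n+k\ge m$.

**Step 2: a finite map to a model.** Choose sections $x_i\in H^0(P_1,L^{d_i})$, with all $d_i\ge m$, defining a finite map $P_1\to\mathcal P(d_1,\dots,d_r)_A$. Choose a surjection $\Lambda[u]=\Lambda[u_1,\dots,u_l]\to A$, and regard the $u_i$ as functions on $P_m$. By Step 1, the $x_i$ and $u_i$ lift compatibly to all $P_n$.

Put
$$Q=\Lambda[u,t_1,\dots,t_r],\qquad D=\Lambda[u,x_1,\dots,x_r,\sigma].$$
Grade $D$ by $\deg u_i=0$, $\deg x_i=d_i$ and $\deg\sigma=-1$. Make it a $Q$-algebra by $t_i\mapsto\sigma^{d_i}x_i$. Let
$$B=[(\operatorname{Spec}D\smallsetminus V(x_1,\dots,x_r))/\mathbb G_m].$$
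Where $x_i$ is invertible, we have $\sigma^{d_i}=t_i/x_i$. So $B\to\mathcal P(d_1,\dots,d_r)_Q$ is finite, and $\sigma$ and $(t)=(t_1,\dots,t_r)$ have the same zero set on $B$. Write $B_n=V(\sigma^n)\subset B$.

The sections $u_i$, $x_i$ and the canonical section $\sigma$ of $L^{-1}$ define compatible maps $P_n\to B_n$, with $P_n=P_{n+1}\times_{B_{n+1}}B_n$. The map $P_1\to B_1=\mathcal P(d_1,\dots,d_r)_{\Lambda[u]}$ is finite. Representability and finiteness can be tested modulo a nilpotent ideal of the target. So every $P_n\to B_n$ is finite.

**Step 3: algebraization.** Let $\widehat Q$ be the $(t)$-adic completion of $Q$. By (T2), there is a finite morphism $\widehat P\to B_{\widehat Q}$ with $\widehat P\times_BB_n=P_n$ for all $n$.

The maps $P_n\to X$ all land in one quasi-compact open substack. By (T2) again, they come from a $\Lambda$-morphism $\widehat\varphi:\widehat P\to X$. The closed substacks $\widehat\varphi^{-1}(E)$ and $V(\sigma)$ agree on every $P_n$, so they are equal by (T2).

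We claim that $\sigma$ is a nonzerodivisor on $\widehat P$. Work in a local ring $O$ of a smooth chart, at a point of $V(\sigma)$. The stack $P_n$ is flat over $nE$, and $E$ is Cartier. So the annihilator of $\sigma$ in $O/\sigma^n$ is generated by $\sigma^{n-1}$. The annihilator of $\sigma$ in $O$ therefore lies in $\bigcap_n\sigma^{n-1}O=0$.

**Step 4: a finitely presented condition.** Being a nonzerodivisor is not stable under base change, so we replace it by a condition that is.

The affine schemes $\operatorname{Spec}C_i$, where $C_i=D[1/x_i]$, form a smooth cover of $B$. Let $\overline M_i$ be the finite $C_i/\sigma$-module defined by $\mathcal O_{P_1}$. Fix an exact sequence
$$\overline K_{i,2}\to\overline K_{i,1}\to\overline K_{i,0}\to\overline M_i\to0$$
with each $\overline K_{i,k}$ finite free over $C_i/\sigma$.

For a $Q$-algebra $Q'$, put $C_i'=C_i\otimes_QQ'$. Let $\Phi(Q')$ be the set of isomorphism classes of pairs consisting of a finite, finitely presented morphism $P\to B_{Q'}$ and a $\Lambda$-morphism $\varphi:P\to X$, subject to three conditions.

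- **(i)** $\varphi^{-1}(E)=V(\sigma)$ as closed substacks of $P$.
- **(ii)** $V(\sigma^m)\subset P$ is isomorphic to $P_m\otimes_QQ'$ over $B_{Q'}\times_\Lambda X$.
- **(iii)** Let $M_i$ be the $C'_i$-module defined by $\mathcal O_P$. For each $i$, there are $w\in1+\sigma C_i'$ and a complex $K_2\xrightarrow{\partial_2}K_1\xrightarrow{\partial_1}K_0$ of finite free $C_i'[1/w]$-modules such that
$$K_\bullet/\sigma\cong\overline K_{i,\bullet}\otimes_QQ'\qquad\text{and}\qquad \operatorname{coker}\partial_1\cong M_i[1/w].$$

The complex in (iii) is not required to be exact. All three conditions are stable under base change. They involve only finitely many finitely presented objects, maps and equalities. So $\Phi$ is a functor commuting with filtered colimits.

We check that $(\widehat P,\widehat\varphi)\in\Phi(\widehat Q)$. Only (iii) remains. Here $C_i'$ is noetherian and $C_i'/\sigma=C_i/\sigma$. Moreover $\sigma$ is a nonzerodivisor on $C_i'$ by flatness of $\widehat Q$, and on $M_i$ by Step 3.

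Lift $\overline K_{i,0}\to\overline M_i$ to a map $K_0\to M_i$ from a free module. By Nakayama's lemma, it becomes surjective after inverting an element of $1+\sigma C_i'$. Its kernel $N$ has no $\sigma$-torsion. Since $M_i$ has none either,
$$N/\sigma N=\ker(\overline K_{i,0}\to\overline M_i).$$
Repeat this argument for $N$, and then for the next kernel. This produces the complex in (iii).

**Step 5: approximation.** By (T3), there are an étale $Q$-algebra $Q'$ with $Q'/(t)=Q/(t)$ and a pair $(P,\varphi)\in\Phi(Q')$. Since $(t)$ vanishes on $B_m$, we have $C_i'/\sigma=C_i/\sigma$ and $P_m\otimes_QQ'=P_m$.

Thus the complex in (iii) is exact at $K_1$ modulo $\sigma$. Also $\sigma$ is a nonzerodivisor on $C_i'$, because $Q'$ is flat over $Q$.

Suppose that $\sigma a=\partial_1b$ with $a\in K_0$. Exactness modulo $\sigma$ gives $b=\partial_2c+\sigma b'$. Then $\sigma a=\sigma\partial_1b'$, so $a=\partial_1b'$. Hence $M_i[1/w]$ has no $\sigma$-torsion. Since $w$ acts as the identity on elements killed by $\sigma$, neither has $M_i$.

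It follows that $\varphi^{-1}(E)=P_1$ is a Cartier divisor in $P$, with ideal $\varphi^*L\cong\mathcal O(1)$, and that $\varphi^{-1}(mE)=P_m$. The map $P_1\to E$ is smooth. By the local criterion of flatness, $\varphi$ is flat along $P_1$, and hence smooth along $P_1$. It is representable because its composite with $L:X\to B\mathbb G_m$ is representable.

The non-smooth locus of $\varphi$ has closed image in $\operatorname{Spec}Q'$, since $P$ is proper over $Q'$. This image is disjoint from $V(t)$. After inverting an element of $1+(t)Q'$, we may therefore assume that $\varphi$ is smooth. If $V\to Y$ is étale, the same argument makes $\varphi$ étale.

We have constructed a smooth morphism of data $(P,V)\to(X,Y)$.

**Step 6: the contraction.** Put
$$R=H^0(P,\mathcal O)\times_{H^0(P_m,\mathcal O)}A .$$
The maps $Q'\to H^0(P,\mathcal O)$ and $Q'\to Q'/(t)=\Lambda[u]\to A$ agree in $H^0(P_m,\mathcal O)$, by (ii). So $R$ is a $Q'$-subalgebra of the finite $Q'$-algebra $H^0(P,\mathcal O)\times A$. In particular, it is of finite type over $\Lambda$.

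The map $P\to\mathcal P(d_1,\dots,d_r)_R$ is finite, so $L$ is a polarization for $P\to\operatorname{Spec}R$. By (2.1), $H^1(P,L^m)=0$. Hence $R\to A$ is surjective, with kernel $H^0(P,L^m)$. So $\operatorname{Spec}R$ is a contraction of $(P,V)$. ∎

## 5. Gluing, and the proof of Theorem 2

An **atlas** of a datum $(X,Y)$ is a family of smooth morphisms of data $(P_\alpha,V_\alpha)\to(X,Y)$, jointly surjective on $X$ and on $Y$, such that each $(P_\alpha,V_\alpha)$ has a contraction $U_\alpha$ which is an affine scheme.

Under (H2), atlases exist. Apply Proposition 4.1 to a cover of $Y$ by small schemes, chosen étale if $Y$ is Deligne–Mumford. Then add smooth affine charts $P_\alpha=U_\alpha$ of $X\smallsetminus E$, with $V_\alpha=\emptyset$.

Put $P_{\alpha\beta}=P_\alpha\times_XP_\beta$ and $V_{\alpha\beta}=V_\alpha\times_YV_\beta$. These form a datum, whose two projections are smooth morphisms of data.

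**Lemma 5.1.** *If every $(P_{\alpha\beta},V_{\alpha\beta})$ has a contraction $U_{\alpha\beta}$, then $(X,Y)$ has an admissible contraction.*

*Proof.* The complement of the divisor in $P_{\alpha\beta}$ is representable over the scheme $U_\alpha\smallsetminus V_\alpha$, and $V_{\alpha\beta}$ is an algebraic space. By Lemma 3.1(1), all stabilizer group schemes of $U_{\alpha\beta}$ are trivial. So $U_{\alpha\beta}$ is an algebraic space.

The stacks $P_\alpha$ and $V_\alpha$ are quasi-compact and separated, as are the diagonals of $X$ and $Y$. Hence $P_{\alpha\beta}\sqcup V_{\alpha\beta}$ is quasi-compact and separated. It is proper and surjective over $U_{\alpha\beta}$. So $U_{\alpha\beta}$ is quasi-compact, and it is separated by Lemma 3.4.

*The groupoid.* Let $P^0=\bigsqcup P_\alpha$ and $V^0=\bigsqcup V_\alpha$. Let $P^k$ and $V^k$ be their $(k+1)$-fold fibre powers over $X$ and $Y$. Put $U^0=\bigsqcup U_\alpha$ and $U^1=\bigsqcup U_{\alpha\beta}$.

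By Lemma 3.3, the two projections induce smooth maps $U^1\rightrightarrows U^0$. For either of them,
$$P^1=P^0\times_{U^0}U^1,\qquad V^1=V^0\times_{U^0}U^1. \tag{5.1}$$
Put $U^k=U^1\times_{U^0}\cdots\times_{U^0}U^1$, with $k$ factors. By (5.1),
$$P^k=P^{k-1}\times_{P^0}P^1=P^{k-1}\times_{U^0}U^1,$$
and likewise for $V^k$. By induction and smooth base change, $U^k$ is a contraction of $(P^k,V^k)$.

By Proposition 3.2, the diagonal $P^0\to P^1$, the exchange of factors on $P^1$, and $\mathrm{pr}_{13}:P^2\to P^1$, together with the corresponding maps on $V^\bullet$, induce maps
$$U^0\to U^1,\qquad U^1\to U^1,\qquad U^2\to U^1.$$
Take these as unit, inverse and composition. Each groupoid axiom is an equality of two maps from some $U^k$ to an algebraic space. It holds on $P^k$ and on $V^k$, so it holds on $U^k$ by Proposition 3.2.

Thus $Z=[U^0/U^1]$ is an algebraic stack, locally of finite type over $\Lambda$. Its diagonal is quasi-compact and separated, because each $U_{\alpha\beta}\to U_\alpha\times_\Lambda U_\beta$ is.

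*The square.* The map $P^1\to U^1$ is a descent datum for $P^0\to U^0\to Z$ along $P^0\to X$. The cocycle condition is the definition of composition. So we obtain $p:X\to Z$, and in the same way $j:Y\to Z$. The two constructions agree on $mE\times_YV^0$ and on $mE\times_YV^1$. This gives an isomorphism $p|_{mE}\cong j\pi$.

The map $P^0\to X\times_ZU^0$ is an isomorphism, because its pullback along $P^0\to X$ is the first isomorphism in (5.1). Likewise $V^0=Y\times_ZU^0$. So our square pulls back along $U^0\to Z$ to the contraction of $(P^0,V^0)$. It is therefore a contraction.

By Lemma 3.1(1), the stabilizers of $Z$ are those of $X\smallsetminus E$ and of $Y$. They are affine, so $Z$ is admissible. ∎

**Proof of Theorem 2.** We construct an admissible contraction in three stages.

*Stage 1: $Y$ is an affine scheme, small over itself.* Proposition 4.1 with $V=Y$ gives an étale chart $(P,Y)$ with contraction $U$. Complete it to an atlas by adding charts of $X\smallsetminus E$. If $V_{\alpha\beta}=\emptyset$, then $P_{\alpha\beta}$ is its own contraction.

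The only other pair is $(G,Y)$, where $G=P\times_XP$. Since $P\to X$ is representable and étale, the diagonal $P\to G$ is an open immersion. Its image contains the divisor $E_G$, because $P\to X$ is an isomorphism over $mE$. So $G$ is the union of the open substacks $P$ and $G\smallsetminus E_G$, which meet in $P\smallsetminus E\cong U\smallsetminus Y$.

Gluing $U$ to $G\smallsetminus E_G$ along this open subspace gives a contraction of $(G,Y)$. Lemma 5.1 now applies.

*Stage 2: $Y$ is a separated algebraic space.* Take an atlas with each $V_\alpha$ small and étale over $Y$. Each $V_{\alpha\beta}$ is affine and small. So Stage 1 and Lemma 5.1 apply.

*Stage 3: the general case.* Take any atlas. Each $V_{\alpha\beta}$ is a separated algebraic space, because $Y$ has separated diagonal. So Stage 2 and Lemma 5.1 apply.

The contraction $Z$ is a pushout by Proposition 3.2, and $p$ is a weighted blow-up by Lemma 3.1. Separatedness and properness follow from Lemma 3.4, applied to $X\sqcup Y\to Z$. The last assertion follows from (3.1). ∎

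## 6. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** By (T4), the hypotheses of Theorem 2 hold with $m=1$. This gives $Z$, the weighted blow-up $p$, part (2), and the statements on separatedness and properness.

The stabilizers of $Z$ are those of $X\smallsetminus E$ and of $Y$. This gives the statements on Deligne–Mumford stacks and on linear reductivity. It remains to describe the Rees algebra and to prove regularity and smoothness along $Y$.

The bundle $E$ is trivial étale-locally on any smooth chart of $Y$. Using [EGA IV, 18.1.1], we may therefore assume that $Z=\operatorname{Spec}R$, $Y=\operatorname{Spec}A$ and $(E,L|_E)=(\mathcal P(a_1,\dots,a_r)_A,\mathcal O(1))$. By Lemma 3.1(3),
$$\operatorname{gr}R=\bigoplus_{n\geq 0} I_n/I_{n+1}=A[x_1,\dots,x_r],\qquad \deg x_i=a_i .$$
Lift $x_i$ to $f_i\in I_{a_i}$, and put $I_n^\circ=(f_1^{e_1}\cdots f_r^{e_r}:\sum a_ie_i\ge n)$. Then $I_n=I^\circ_n+I_N$ for all $N\geq n$.

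By Lemma 3.1(2) and Krull's theorem, $I_n=I_n^\circ$ at all points of $Y$. Shrink $Z$ around $Y$ so that $I_1=I_1^\circ$. Off $Y$, both $I_n$ and $I_n^\circ$ are then the unit ideal. So $I_n=I^\circ_n$ for all $n$.

Localize at a point of $Y$, where the filtration is separated. Since $x_1$ is a nonzerodivisor in $\operatorname{gr}R$, the relation $f_1g\in I_{n+a_1}$ implies $g\in I_n$. Hence $f_1$ is a nonzerodivisor and $\operatorname{gr}(R/f_1)=(\operatorname{gr}R)/(x_1)$. By induction, $f_1,\dots,f_r$ is a regular sequence. This proves (1). It also shows that $Z$ is regular along $Y$ when $Y$ is regular.

Finally, suppose that $A$ is smooth over $\Lambda$. Formal smoothness gives a section $A\to\widehat R$ into the $I_1$-adic completion. Since $I_1$ is generated by a regular sequence, $\widehat R\cong A[[t_1,\dots,t_r]]$. So $\Lambda\to\widehat R$ is a regular homomorphism. As $R\to\widehat R$ is flat and its image on spectra contains $Y$, the ring $R$ is smooth over $\Lambda$ along $Y$. ∎

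**Proof of Theorem 3.** Assume (a). Then $L$ is a polarization for $X\to Z$. Since $E$ is closed in $X\times_ZY$, the bundle $L|_E$ is a polarization for $\pi$. If $J$ is the ideal of $Y$ in $Z$, then $J\mathcal O_X\subset L$. So $mE$ maps to $Y_m=V(J^m)$, which proves (b).

Conversely, assume that $L|_E$ is a polarization. By (T4) and quasi-compactness of $Y$, some $m$ has the stated vanishing property. Suppose that $\pi$ extends to $mE\to Y_m$ for one such $m$.

Let $V\to Y_m$ be a smooth affine chart. Then $V\times_{Y_m}Y$ has an étale cover by small schemes, and this cover lifts to an affine étale cover of $V$. Hence $L|_E$ is also a polarization for $E\to Y_m$. So Theorem 2 applies to $mE\to Y_m$, and gives (a). ∎

## 7. Sharpness and further consequences

**Proposition 7.1.** *Hypothesis (H2) cannot be omitted. There are smooth admissible stacks $X\supset E$ and $Y$ over $\mathbb C$, and a smooth projective morphism $\pi:E\to Y$, such that:*

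- *$L|_E$ is $\pi$-ample, $\pi_*\mathcal O_E=\mathcal O_Y$, and $R^1\pi_*(L^n|_E)=0$ for all $n$;*
- *$\pi$ extends to no morphism $X\to Z$ with $Y$ closed in an admissible stack $Z$.*

*Proof.* Let $S\subset\mathbb P^3$ be a smooth quintic surface. Then $H^1(S,\mathcal O(n))=0$ for all $n$, and $H^2(S,\mathcal O(1))=H^2(S,\omega_S)=\mathbb C$.

Let $X_0=\operatorname{Spec}_S\bigoplus_{n\ge0}\mathcal O(n)$, with zero section $S$. Choose a nonzero class
$$\xi\in H^2(S,\mathcal O(1))\subset\bigoplus_{n\ge0}H^2(S,\mathcal O(n))=H^2(X_0,\mathbb G_a),$$
and let $X\to X_0$ be the corresponding $\mathbb G_a$-gerbe. The class $\xi$ is zero on $S$ and nonzero on $2S$.

Hence $E=X\times_{X_0}S$ is isomorphic to $S\times B\mathbb G_a$. Let $\pi$ be the projection to $Y=B\mathbb G_a$. Since $L|_E$ is the pullback of $\mathcal O_S(1)$, the first assertion holds.

Suppose that $X\to Z$ extends $\pi$. Then $2E$ maps to the first infinitesimal neighbourhood $Y_2$ of $Y$ in $Z$. By (T1), the chart $\operatorname{Spec}\mathbb C\to Y$ extends to a smooth representable map $V_2\to Y_2$.

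The composite $2E\times_{Y_2}V_2\to2E\to2S$ is smooth, and its restriction over $S$ is the identity of $S$. So it is an isomorphism. The gerbe thus has a section over $2S$, contradicting $\xi|_{2S}\neq0$. ∎

In this example, $S\subset X_0$ does contract, to the vertex of the affine cone. The obstruction comes entirely from the stack structure.

**Corollary 7.2 (Mori-type contractions).** *Let $\Lambda$ be a field of characteristic zero and let $X,Y$ be admissible. Let $E\subset X$ be a smooth Cartier divisor, and let $\pi:E\to Y$ be proper and representable. Suppose that, over smooth affine charts $V$ covering $Y$, the bundle $L|_{E_V}$ is relatively ample and $-K_{E_V}$ is relatively nef. Then the conclusions of Theorem 2 hold with $m=1$.*

*Proof.* For $n\ge1$, the bundle $L^n|_{E_V}\otimes\omega_{E_V}^{-1}$ is relatively ample. Relative Kodaira vanishing [KMM, Thm. 1-2-3] gives (H1) and (H2). ∎

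**Corollary 7.3 (small contractions).** *Let $X,Y$ be admissible. Let $W\subset X$ be a regularly immersed closed substack of positive codimension, with conormal bundle $C$. Let $\rho:W\to Y$ be proper and representable. Suppose that $C$ is $\rho$-ample and that $R^i\rho_*\operatorname{Sym}^nC=0$ for $i=1,2$ and $n\ge1$.*

*Then the pushout $Z=X\sqcup_WY$ exists among algebraic stacks with quasi-separated diagonal, and it is admissible. Moreover, $Y\to Z$ is a closed immersion, $X\to Z$ is proper, and $X\smallsetminus W\cong Z\smallsetminus Y$.*

*Proof.* Let $b:\widetilde X\to X$ be the ordinary blow-up of $W$. Its exceptional divisor is $E=\mathbb P(C):=\operatorname{Proj}\operatorname{Sym}C$, and $L|_E=\mathcal O(1)$. The hypotheses give (H0), (H1) and (H2) for $E\to Y$ with $m=1$. So Theorem 2 gives $Z=\widetilde X\sqcup_EY$.

Since $W$ is regularly immersed, $b_*L$ is the ideal of $W$. Thus $X$ is a contraction of the datum $(\widetilde X,W)$, and $X=\widetilde X\sqcup_EW$ by Proposition 3.2. This yields a map $X\to Z$, and $Z=X\sqcup_WY$ by the pasting law for pushouts.

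Lemma 3.4, applied to $\widetilde X\to X\to Z$, shows that $X\to Z$ is proper. Both $X\smallsetminus W$ and $Z\smallsetminus Y$ are identified with $\widetilde X\smallsetminus E$. ∎

For example, let $F,F'$ be vector bundles of rank at least $2$ on $Y$, and suppose that $W=\mathbb P(F)$ and $C=\mathcal O(1)\otimes\rho^*F'$. Then Corollary 7.3 applies. Also $E=\mathbb P(F)\times_Y\mathbb P(F')$ with $L|_E=\mathcal O(1,1)$, so Theorem 1 blows $E$ down onto $\mathbb P(F')$. Thus standard flips and flops exist for all admissible stacks.
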